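\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Plo}{\mathbf{P}_{\textup{lo}}}
\newcommand{\Pph}{\mathbf{P}_{+,\textup{hi}}}
\newcommand{\Pmh}{\mathbf{P}_{-,\textup{hi}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Ypos}{\mathcal{Y}^{\textup{pos}}}
\newcommand{\Yneg}{\mathcal{Y}^{\textup{neg}}}
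\newcommand{\Id}{\textup{Id}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\baselineskip=14pt

\title[A short proof of sub-critical well-posedness for INLS]
{A short proof of sub-critical well-posedness for the intermediate
nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto, Forlano, and Laurens proved that the intermediate nonlinear
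Schr\"odinger equation is locally well-posed for data of any size in
$H^s(\R)$, $s>0$. We give a short proof of their theorem, including the
Duhamel formula, the structure of the gauged variables, Lipschitz
dependence, and nonlinear smoothing. It rests on a pointwise identity for
finite differences of $|u|^2$, which allows the solution and its gauge
transform to be constructed together by one contraction. The only dispersive
estimate used is the bilinear Strichartz estimate, and no earlier existence
theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the initial value problem for the intermediate nonlinear
Schr\"odinger equation (INLS):
\begin{equation}\label{INLS}
\left\{
\begin{aligned}
&\dt u+i\dx^2u=\be u(1+i\mathcal T_h)\dx(|u|^2)+i\g|u|^2u,\\
&u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}
Here $u:\R\times\R\to\C$, $\be,\g\in\R$, and $\mathcal T_h$ is the Fourier
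multiplier with symbol $-i\coth(h\xi)$. The model is due to Pelinovsky
\cite{Pel} and Pelinovsky--Grimshaw \cite{PG}, and describes envelopes of
internal waves over a layer of depth $h>0$. We admit $h=\infty$, reading
$\coth(h\xi)$ as $\operatorname{sgn}\xi$. With $\g=0$, this case is the
continuum Calogero--Moser equation (CCM), whose scaling leaves the
$L^2$-norm invariant. Thus $s>0$ is the whole sub-critical range.

Let $\PP_\pm$ be the projection onto $\{\pm\xi>0\}$ and let $\QQ_h$ be the
multiplier with the bounded symbol $i\be(\xi\coth(h\xi)-|\xi|)+i\g$. We set
\[
L:=\dt+i\dx^2,\qquad \M_\pm:=\pm2\be\PP_\pm\dx+\QQ_h,
\]
so that the equation in \eqref{INLS} reads $Lu=u\,\M_+(|u|^2)$. The symbol
of $\M_\pm$ is $m_\pm(\xi)=i\be\xi(\coth(h\xi)\pm1)+i\g$, and
\begin{equation}\label{symbol}
m_\pm\text{ is Lipschitz on }\R\text{ and bounded on }\{\mp\xi>0\}.
\end{equation}

Local well-posedness of \eqref{INLS} was obtained by de Moura \cite{dM} for
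small data in $H^s$, $s\geq1$, and by de Moura--Pilod \cite{dMP} for all data
when $s>\frac12$. Chapouto, Forlano, and Laurens reached $s>\frac14$ in
\cite{CFL1} and then $s>0$ in \cite{CFL}. Hadama \cite{Had2}, continuing
\cite{Had1}, treated small data in $L^2$ by constructing propagators for
rough potentials. For CCM restricted to the Hardy space, complete
integrability gives further results; see \cite{GL,KLV,Zhang}. As far as we
know, \cite{CFL} contains the only proof for general large data in the whole
range $s>0$.

Our purpose is to give a simpler proof of that result,
\cite[Theorem 1.1]{CFL}. To state it, let $S(t):=e^{-it\dx^2}$ and
\begin{gather*}
\II[f](t):=\int_0^tS(t-t')f(t')\,dt',\\
F[f](x):=\int_{-\infty}^x|f(x')|^2\,dx',\qquad \GG(f):=e^{i\be F[f]}f.
\end{gather*}
Let $\Plo$ and $\PP_{\pm,\textup{hi}}$ project onto $\{|\xi|\leq1\}$ and
$\{\pm\xi>1\}$, and put
\begin{align*}
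\Ypos[f]&:=\Pmh\big[e^{i\be F[f]}(\Id-\Pmh)(e^{-i\be F[f]}f)\big],\\
\Yneg[f,g]&:=-(\Id-\Pmh)\big[e^{i\be F[f]}\PP_-g\big].
\end{align*}
The spaces $X^{s,b}_T$ are recalled in Section~\ref{SEC:Xsb}, and rough
products are understood as in \eqref{proddef}.

\begin{theorem}[Chapouto--Forlano--Laurens]\label{THM:LWP}
Let $\be,\g\in\R$, $0<h\leq\infty$, and $s>0$. Let
$0<\dl\leq\frac1{100}\min(s,1)$ and $b:=\frac12+\dl$. For every
$u_0\in H^s(\R)$ there are $T=T(\|u_0\|_{H^s})>0$ and
$u\in C([0,T];H^s(\R))$ with the following properties, and no other element
of $C([0,T];H^s(\R))$ satisfies \textup{(i)} and \textup{(ii)}.

\smallskip\noindent
\textup{(i)} The Duhamel formula $u=S(t)u_0+\II[u\,\M_+(|u|^2)]$ holds in
$X^{-3,b}_T$.

\smallskip\noindent
\textup{(ii)} Let $q:=\GG(u)$. Then
\begin{equation}\label{vyzw}
\begin{aligned}
v&:=\Pph q\in X^{s,b}_T,&\qquad y&:=\Pmh q\in X^{s-11\dl,b}_T,\\
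z&:=\Plo q\in X^{\infty,b}_T,&\qquad w&:=\Pmh u\in X^{s,b}_T,
\end{aligned}
\end{equation}
and each of these is continuous in time in the corresponding Sobolev space.
We have $q=v+y+z$ and
\begin{align}
y&=\Ypos[q]+\Yneg[q,w]+e^{i\be F[q]}w,\label{ydecomp}\\
u&=e^{-i\be F[q]}\big(v+\Ypos[q]+\Yneg[q,w]+z\big)+w.\label{udecomp}
\end{align}
The four variables solve, in Duhamel form, the system
\begin{equation}\label{four}
\begin{aligned}
Lv&=\Pph\big[-2\be\,v\,\PP_-\dx(|q|^2)+q\,\QQ_h(|q|^2)\big],\\
Ly&=\Pmh\big[q\,\M_-(|q|^2)\big],\\
Lz&=\Plo\big[q\,\M_-(|q|^2)\big],\\
Lw&=\Pmh\big[2\be\,w\,\PP_+\dx(|q|^2)+e^{-i\be F[q]}q\,\QQ_h(|q|^2)\big],
\end{aligned}
\end{equation}
with the data $(v_0,y_0,z_0,w_0)$ obtained from $u_0$ by the formulas in
\eqref{vyzw}.

\smallskip\noindent
\textup{(iii)} On each ball of $H^s(\R)$ the time $T$ can be taken constant,
and $u_0\mapsto u$ is Lipschitz from that ball to $C([0,T];H^s(\R))$.

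\smallskip\noindent
\textup{(iv)} With $\al:=\frac12\min(s,1)$,
\[
\|v-S(t)v_0\|_{C_TH^{s+\al}}+\|w-S(t)w_0\|_{C_TH^{s+\al}}
\leq C(\|u_0\|_{H^s}).
\]
\end{theorem}

The proof treats all $s>0$ at once. It also shows that $u$ itself lies in
$X^{s-11\dl,b}_T$, that (i) holds in this smaller space, and that the map in
(iii) is real-analytic.

\subsection{Overview of the proof}

A smooth solution $u$ and its gauge transform $q=\GG(u)$ have the same
density $\rho=|u|^2=|q|^2$, and
\begin{equation}\label{pair}
Lu=u\,\M_+\rho,\qquad Lq=q\,\M_-\rho.
\end{equation}
Regard these as linear equations with a given
$\rho\in L^2_tH^{s+\frac12}_x$. The bilinear Strichartz estimate then
controls $u$ and $q$ in $X^{\s,b}$ for some $\s$ slightly below $s$. Because
of \eqref{symbol}, the halves $\PP_-u$ and $\PP_+q$ suffer no loss and lie in
$X^{s,b}$. To close the argument, we must recover the full regularity of
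$\rho$ from these two halves.

For this we use the elementary identity
\begin{equation}\label{key}
\begin{aligned}
\rho(x+a)-\rho(x)
&=\cj{q(x)}\,\big[q(x+a)-q(x)\big]+u(x+a)\,\cj{\big[u(x+a)-u(x)\big]}\\
&\quad+\Big(1-e^{i\be\int_x^{x+a}\rho}\Big)\cj{u(x)}\,u(x+a).
\end{aligned}
\end{equation}
Take $a=1/N$ and project onto positive frequencies of size $N$; since $\rho$
is real, these suffice. A difference is small on low frequencies. Hence, to
leading order, the high frequency comes from $\PP_+q$ in the first term and
from $\PP_-u$ in the second. In the third term the phase is an integral over
a short interval, which gains a power of $N$.

Thus \eqref{key} yields an expression $\RR(u,q)$ that has the full regularity
for \emph{independent} $u$ and $q$, and equals $|u|^2$ when $q=\GG(u)$. We
solve \eqref{pair} with $\rho=\RR(u,q)$ by contraction. The relation
$q=\GG(u)$ is recovered afterwards: the difference of its two sides is
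analytic in the amplitude of the data and vanishes to infinite order at
amplitude zero.

Several ingredients come from earlier work. Hayashi and Ozawa \cite{HO} used
gauge transformations of this type to turn the derivative NLS into a system
for two unknowns linked by a constraint. The good halves $v$ and $w$ were
used in \cite{dMP,CFL1}, following Tao's work \cite{Tao} on the Benjamin--Ono
equation. From \cite{CFL} we take the use of $|u|=|q|$, the double
application of the bilinear estimate of \cite{Bou,OT}, and the idea of giving
up a little regularity on a bad component. Viewing the nonlinearity as a
rough potential generated by the density is the approach of
\cite{Had1,Had2}. Expansion in the amplitude of the data is a standard
device; see for example \cite{BT}.

What we add is the identity \eqref{key}, the system built from it, and the
recovery of the constraint by analytic continuation. With these, the
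following parts of the proof in \cite{CFL} are no longer needed: the
decomposition of the $y$-equation and the estimates for its pieces; all
estimates on $\Ypos$ and $\Yneg$; the case analysis with the resonance
function; the linear and trilinear Strichartz, local smoothing, and maximal
function estimates; and the approximation by smooth solutions, with its
appeal to the theory for $s>\frac12$.

\begin{remark}\label{RMK:conv}
Our statement differs from that of \cite{CFL} in three points of
presentation.

(a) The signs in $S(t)$ and in the first term of the $w$-equation are those
dictated by \eqref{INLS}. They are printed the other way in \cite{CFL}.

(b) We cut sharply at $|\xi|=1$. A smooth cutoff changes $v,y,z,w$ by pieces
of $u$ and $q$ with bounded frequency, which lie in $X^{\infty,b}_T$. The
theorem and its proof are unaffected, provided that the first terms of the
$v$- and $w$-equations are left in their original form, with the factors $q$
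and $u$ in place of $v$ and $w$.

(c) In \cite{CFL} the $y$-equation is split into frequency regions, and in
one of them a factor $y$ is replaced by the right side of \eqref{ydecomp}.
Since \eqref{ydecomp} is part of (ii), this is the same equation.
\end{remark}

\begin{remark}
The paper \cite{CFL} also proves global results for $\g=0$, by a separate
argument based on a Lax pair. We do not revisit them.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

We fix $s,\dl,b,\al$ as in Theorem~\ref{THM:LWP} and set
\[
b':=\tfrac12-2\dl,\qquad \kk:=\tfrac34\min(s,1),\qquad
\s:=s-\ta,\quad\text{where }\ta\in\{11\dl,18\dl\}.
\]
Existence uses $\ta=11\dl$. The other value enters only in the proof of
uniqueness. In both cases,
\begin{equation}\label{param}
\s+7\dl\leq s,\qquad \ta+\dl<\min(\s,\tfrac12),\qquad
\al+6\dl<\kk<\min(\s,1).
\end{equation}
Implicit constants may depend on $s,\dl,\be,\g,h$. We abbreviate
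$C([0,T];H^r(\R))$ to $C_TH^r$, and similarly for other space-time norms.

The letters $M,N,N_1,N_2$ denote elements of $\{1,2,4,\dots\}$. Frequency
projections act in $x$ and are sharp: $\PP_1:=\Plo$, and $\PP_N$ projects
onto $\{N/2<|\xi|\leq N\}$ for $N\geq2$. We write
\[
\PP_{\leq K}:=\sum_{N\leq K}\PP_N,\qquad \PP_{>K}:=\Id-\PP_{\leq K},\qquad
\wt\PP_M:=\sum_{M/2\leq N\leq2M}\PP_N,
\]
so that $\PP_{\leq K}=0$ when $K<1$. The product of $f$ with a potential $V$
of negative regularity means
\begin{equation}\label{proddef}
fV:=\sum_Nf\,\PP_NV.
\end{equation}
We check convergence wherever this is used. Translations and differences are
denoted by $\Theta_af:=f(\cdot+a)$ and $\Delta_a:=\Theta_a-\Id$.

All Banach spaces are regarded as real. A map between two of them is called
\emph{entire} if it has the form $\sum_{k\geq0}\Psi_k(f,\dots,f)$, where
$\Psi_k$ is bounded and $k$-linear and $\sum_k\|\Psi_k\|R^k<\infty$ for all
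$R>0$. An entire map is real-analytic, and it is bounded and Lipschitz on
bounded sets. Sums and bounded bilinear products of entire maps are entire.

\subsection{Product estimates}

We use the following textbook facts; see \cite[Chapter 2]{BCD}. If
$r_1,r_2>0$, $r\leq\min(r_1,r_2)$, and $r<r_1+r_2-\frac12$, then
\begin{equation}\label{prod}
\|fg\|_{H^r}\les\|f\|_{H^{r_1}}\|g\|_{H^{r_2}}.
\end{equation}
In particular $H^{\s+\frac12}$ is an algebra and, by \eqref{param},
\begin{equation}\label{prod2}
\|f\cj g\|_{H^{s+\dl-\frac12}}\les\|f\|_{H^\s}\|g\|_{H^\s}.
\end{equation}
For $r>0$, the H\"older--Zygmund space $\CC^r=B^r_{\infty,\infty}$ is an
algebra, and multiplication is bounded from $\CC^r\times H^{r'}$ to $H^{r'}$
when $0\leq r'<r$. Bernstein's inequality gives
$\|G\|_{\CC^r}\les\|G\|_{L^\infty}+\|\dx G\|_{H^{r-\frac12}}$.

\begin{lemma}\label{LEM:exp}
The maps $f\mapsto e^{\pm i\be F[f]}$ are entire from $H^\s$ to
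$\CC^{s+\dl}$, and $\GG$ is entire on $H^\s$ and on $H^s$. Moreover,
\begin{equation}\label{hankel}
\|\PP_+(G\,\PP_-g)\|_{H^s}\les\|G\|_{\CC^{s+\dl}}\|g\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{prod2}, the map
$(f,g)\mapsto\int_{-\infty}^xf\cj g$ is bounded from $H^\s\times H^\s$ to the
algebra $\CC^{s+\dl}$. Summing the exponential series proves the first two
claims.

For $M\geq2$, write $G$ as a function with spectrum in $[-M/4,M/4]$ plus a
remainder of $L^\infty$-norm $\les M^{-s-\dl}\|G\|_{\CC^{s+\dl}}$. Only the
remainder contributes to $\PP_M\PP_+(G\,\PP_-g)$, so
\[
\|\PP_M\PP_+(G\,\PP_-g)\|_{L^2}\les M^{-s-\dl}\|G\|_{\CC^{s+\dl}}\|g\|_{L^2}.
\]
This is trivially true for $M=1$ as well. Summing in $M$ gives
\eqref{hankel}.
\end{proof}

\section{The gauge transform and the density}

\subsection{Fourier restriction norm spaces}\label{SEC:Xsb}

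For $r,c\in\R$, the space $X^{r,c}$ has the norm
\[
\|f\|_{X^{r,c}}:=\big\|\jb{\xi}^r\jb{\tau-\xi^2}^c\ft f(\tau,\xi)
\big\|_{L^2_{\tau,\xi}}.
\]
A subscript $T$ indicates the space of restrictions to $[0,T]\times\R$ with
the quotient norm, and $X^{\infty,b}_T:=\bigcap_rX^{r,b}_T$. For $r\in\R$ and
$0<T\leq1$ we have the standard estimates (see \cite[Section 2]{GTV})
\begin{equation}\label{linear}
\begin{gathered}
\|f\|_{C_tH^r_x}\les\|f\|_{X^{r,b}},\qquad
\|S(t)\phi\|_{X^{r,b}_T}\les\|\phi\|_{H^r},\\
\|\II[f]\|_{X^{r,b}_T}\les T^\dl\|f\|_{X^{r,-b'}_T}.
\end{gathered}
\end{equation}
The next lemma is the bilinear Strichartz estimate of \cite{Bou,OT}. We
include its short proof.

\begin{lemma}\label{LEM:bilin}
For every $N$ and every $r>0$,
\begin{align}
\|\PP_N(f\cj g)\|_{L^2_{t,x}}
&\les N^{-\frac12}\|f\|_{X^{0,b}}\|g\|_{X^{0,b}},\label{B1}\\
\|\PP_N(f\cj g)\|_{L^2_{t,x}}
&\les N^{-\frac12+6\dl}\|f\|_{X^{0,b}}\|g\|_{X^{0,b'}},\label{B2}\\
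\|f\,\PP_NV\|_{X^{0,-b'}}
&\les N^{-\frac12+6\dl}\|f\|_{X^{0,b}}\|\PP_NV\|_{L^2_{t,x}},\label{B3}\\
\|f\cj g\|_{L^2_tH^{r+\frac12}_x}
&\les_r\|f\|_{X^{r,b}}\|g\|_{X^{r,b}}.\label{B4}
\end{align}
\end{lemma}

\begin{proof}
Up to a constant, the Fourier transform of $f\cj g$ at $(\tau,\xi)$ is
\[
\iint\ft f(\tau+\tau',\xi+\xi')\,\cj{\ft g(\tau',\xi')}\,d\tau'd\xi'.
\]
For $\xi\neq0$, the map from $(\tau',\xi')$ to the two modulations
$\tau'-\xi'^2$ and $\tau+\tau'-(\xi+\xi')^2$ is a bijection of $\R^2$ with
Jacobian $2|\xi|$. Since $b>\frac12$, it follows that
\[
\iint\jb{\tau'-\xi'^2}^{-2b}\jb{\tau+\tau'-(\xi+\xi')^2}^{-2b}\,d\tau'd\xi'
\les|\xi|^{-1}.
\]
Cauchy--Schwarz now gives \eqref{B1} for $N\geq2$. The case $N=1$ follows
from Bernstein's inequality, which gives for all $N$
\begin{equation}\label{B0}
\|\PP_N(f\cj g)\|_{L^2_{t,x}}
\les N^{\frac12}\|f\|_{L^\infty_tL^2_x}\|g\|_{L^2_{t,x}}.
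\end{equation}

For \eqref{B2}, write $g=g_1+g_2$, where $g_1$ is the part with
$\jb{\tau-\xi^2}\leq N^2$. Then
$\|g_1\|_{X^{0,b}}\leq N^{6\dl}\|g\|_{X^{0,b'}}$ and
$\|g_2\|_{L^2_{t,x}}\leq N^{-1+4\dl}\|g\|_{X^{0,b'}}$. Apply \eqref{B1} to
$g_1$ and \eqref{B0} to $g_2$. The estimate \eqref{B3} is dual to
\eqref{B2}.

Finally, in $\PP_N(f\cj g)$ we may insert $\PP_{>N/4}$ on at least one of the
factors. Hence \eqref{B4} follows from \eqref{B1} and
$\sum_NN^{2r}\|\PP_{>N/4}f\|_{X^{0,b}}^2\les_r\|f\|_{X^{r,b}}^2$.
\end{proof}

\subsection{Gauge transformation and the density identity}

We first record the known equation for the gauge transform, allowing for an
error term.

\begin{lemma}\label{LEM:gauge}
Let $p\in C^1([0,T];H^\infty)$ and $\EE:=Lp-p\,\M_+(|p|^2)$. Then
\[
L\GG(p)-\GG(p)\M_-(|p|^2)
=e^{i\be F[p]}\Big(\EE+2i\be p\,\Re\int_{-\infty}^x\cj p\,\EE\,dx'\Big).
\]
\end{lemma}

\begin{proof}
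Put $\rho=|p|^2$ and $F=F[p]$. Since $\Re\M_+\rho=\be\dx\rho$, computing
$\dt\rho$ and integrating in $x$ gives
\[
\dt F=2\Im(\cj p\,\dx p)+\be\rho^2+2\Re\int_{-\infty}^x\cj p\,\EE\,dx'.
\]
We insert this into
\[
e^{-i\be F}L\GG(p)
=Lp+i\be(\dt F-\be\rho^2)p-2\be\rho\,\dx p-\be p\,\dx\rho.
\]
The claim follows from
$2i\Im(\cj p\,\dx p)\,p-2\rho\,\dx p=-p\,\dx\rho$ and
$\M_+-2\be\dx=\M_-$.
\end{proof}

Now let $u,q\in L^2(\R)$ be unrelated. Guided by \eqref{key}, we define
\begin{equation}\label{Da}
D_a(u,q):=\cj q\,\Delta_aq+\Theta_au\,\cj{\Delta_au}
+\big(1-e^{i\be\Delta_aF[u]}\big)\cj u\,\Theta_au.
\end{equation}
For $N\geq2$, let $\mathbf J_N$ be the multiplier with symbol
$\ind_{(N/2,N]}(\xi)\,(e^{i\xi/N}-1)^{-1}$. These symbols are bounded
uniformly in $N$, and $\mathbf J_N\Delta_{1/N}=\PP_+\PP_N$. The
\emph{modified density} is
\begin{equation}\label{Rdef}
\RR(u,q):=\PP_1(|u|^2)+2\Re\sum_{N\geq2}\mathbf J_ND_{1/N}(u,q).
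\end{equation}
The functions $D_a(u,q)$ are bounded in $L^1$, so $\RR(u,q)$ is a
distribution with bounded Fourier transform. Its $N$-th term is
$\PP_N\RR(u,q)$.

\begin{lemma}\label{LEM:identity}
For every $u\in L^2(\R)$, we have $\RR(u,\GG(u))=|u|^2$.
\end{lemma}

\begin{proof}
If $q=\GG(u)$, then
\[
\cj q\,\Delta_aq=e^{i\be\Delta_aF[u]}\,\cj u\,\Theta_au-|u|^2,\qquad
\Theta_au\,\cj{\Delta_au}=\Theta_a|u|^2-\cj u\,\Theta_au.
\]
Thus $D_a(u,q)=\Delta_a|u|^2$, which is \eqref{key}. The $N$-th term of
\eqref{Rdef} is therefore $2\Re\PP_+\PP_N(|u|^2)=\PP_N(|u|^2)$.
\end{proof}

\section{Nonlinear estimates}

We will place $u$ in $X^b_+$, $q$ in $X^b_-$, and the density in
$Z^{s+\frac12}$, where
\[
\|f\|_{X^c_\pm}:=\|\PP_\pm f\|_{X^{\s,c}}+\|\PP_\mp f\|_{X^{s,c}},\qquad
\|V\|_{Z^r}:=\sup_NN^r\|\PP_NV\|_{L^2_{t,x}}.
\]
Note that $X^{s,c}\subset X^c_\pm\subset X^{\s,c}$.

\subsection{Bounds for the density}

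\begin{lemma}\label{LEM:density}
The map $\RR$ is entire from $X^b_+\times X^b_-$ to $Z^{s+\frac12}$.
\end{lemma}

\begin{proof}
The term $\PP_1(|u|^2)$ is controlled by \eqref{B1}. Fix $N\geq2$ and
$a=1/N$. We must bound $\PP_+\PP_N$ of each term of \eqref{Da} in
$L^2_{t,x}$, with a factor $N^{-s-\frac12}$.

For the two quadratic terms, we claim that
\begin{equation}\label{quad}
\|\PP_\mp\PP_N(\Delta_af\cdot\cj g)\|_{L^2_{t,x}}
\les N^{-s-\frac12}\|f\|_{X^b_\pm}\|g\|_{X^{\s,b}}.
\end{equation}
The lower sign with $f=g=q$ handles the first term. The upper sign with
$f=u$ and $g=\Theta_au$ handles the conjugate of the second. By reflection in
$x$, it suffices to prove \eqref{quad} with the lower sign. Let $f_1$ be the
part of $f$ with $\xi>N/4$, and $g_1$ the part of $g$ with $\xi<-N/4$. The
output frequency exceeds $N/2$, so
\[
\PP_+\PP_N(\Delta_af\cdot\cj g)
=\PP_+\PP_N\big(\Delta_af_1\cdot\cj g+\Delta_a(f-f_1)\cdot\cj{g_1}\big).
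\]
We have $\|\Delta_af_1\|_{X^{0,b}}\les N^{-s}\|\PP_+f\|_{X^{s,b}}$. Since
$|e^{ia\xi}-1|\les|a\xi|^\ta$ and $\ta<\s$, we also have
\[
\|\Delta_a(f-f_1)\|_{X^{0,b}}\|g_1\|_{X^{0,b}}
\les N^{-\ta}\|f\|_{X^{\s,b}}\cdot N^{-\s}\|g\|_{X^{\s,b}}.
\]
As $\ta+\s=s$, \eqref{quad} follows from \eqref{B1}.

The last term of \eqref{Da} equals
\[
-\sum_{k\geq1}\frac{(i\be)^k}{k!}\,(\Delta_aF[u])^k\,\cj u\,\Theta_au.
\]
Here $\Delta_aF[u]=\int_x^{x+a}|u|^2$ is obtained from $|u|^2$ by a multiplier
of modulus at most $\min(a,2/|\xi|)\les a^\ta\jb{\xi}^{\ta-1}$. By
\eqref{prod2},
\[
\|\Delta_aF[u]\|_{L^\infty_tH^{\s+\frac12}_x}
\les N^{-\ta}\big\||u|^2\big\|_{L^\infty_tH^{s-\frac12}_x}
\les N^{-\ta}\|u\|_{X^{\s,b}}^2.
\]
The algebra property of $H^{\s+\frac12}$ and \eqref{B4} then give, for
$k\geq1$,
\[
\big\|\PP_N\big[(\Delta_aF[u])^k\,\cj u\,\Theta_au\big]\big\|_{L^2_{t,x}}
\leq C^kN^{-\s-\frac12-k\ta}\|u\|_{X^{\s,b}}^{2k+2}
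\leq C^kN^{-s-\frac12}\|u\|_{X^{\s,b}}^{2k+2}.
\]
The same bounds hold when the $2k+2$ copies of $u$ are different functions.
Hence the part of $\RR$ of degree $2k+2$ comes from a multilinear map of norm
$\les C^k/k!$, and $\RR$ is entire.
\end{proof}

\subsection{Bounds for the potential terms}

\begin{lemma}\label{LEM:potential}
The series \eqref{proddef} defining the products below converge in
$X^{0,-b'}$, and
\begin{align}
\|fV\|_{X^{\s,-b'}}
&\les\|f\|_{X^{\s,b}}\|V\|_{Z^{\s+7\dl-\frac12}},\label{pot1}\\
\|f\,\M_\pm\rho\|_{X^{-b'}_\pm}
&\les\|f\|_{X^b_\pm}\|\rho\|_{Z^{s+\frac12}}.\label{pot2}
\end{align}
\end{lemma}

\begin{proof}
Normalize the norms of $V$ and $\rho$ to be $1$. By \eqref{B3},
\begin{equation}\label{potN}
\|f\,\PP_NV\|_{X^{0,-b'}}\les N^{-\s-\dl}\|f\|_{X^{0,b}},
\end{equation}
which gives convergence. If the output frequency has size $M$ and
$N\leq M/8$, then only $\wt\PP_Mf$ contributes, and its frequency has the
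same sign as the output. Summing \eqref{potN} separately over $N\leq M/8$ and
$N>M/8$, we obtain
\[
\|\PP_M(fV)\|_{X^{0,-b'}}
\les\|\wt\PP_Mf\|_{X^{0,b}}+M^{-\s-\dl}\|f\|_{X^{0,b}}.
\]
Multiplying by $M^\s$ and taking the $\ell^2$-norm in $M$ proves
\eqref{pot1}.

Now let $V=\M_\pm\rho$. By \eqref{symbol},
\[
\|\PP_NV\|_{L^2_{t,x}}\les N^{\frac12-s},\qquad
\|\PP_\mp\PP_NV\|_{L^2_{t,x}}\les N^{-\frac12-s}.
\]
Since $\s+7\dl\leq s$, both \eqref{pot1} and \eqref{potN} apply. It remains to
bound $\PP_\mp(fV)$ in $X^{s,-b'}$. As above,
\begin{equation}\label{low}
\|\PP_\mp\PP_M(f\,\PP_{\leq M/8}V)\|_{X^{0,-b'}}
\les\|\PP_\mp\wt\PP_Mf\|_{X^{0,b}}.
\end{equation}
For $N>M/8$ we use the signs of the frequencies:
\[
\PP_\mp\PP_M(f\,\PP_NV)=\PP_\mp\PP_M\big(f\cdot\PP_\mp\PP_NV
+\PP_{>M/2}f\cdot\PP_\pm\PP_NV\big).
\]
Therefore \eqref{B3} gives
\begin{equation}\label{high}
\begin{aligned}
\|\PP_\mp\PP_M(f\,\PP_{>M/8}V)\|_{X^{0,-b'}}
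&\les\sum_{N>M/8}N^{6\dl-s}\big(N^{-1}+M^{-\s}\big)\|f\|_{X^{\s,b}}\\
&\les M^{6\dl-s-\kk}\|f\|_{X^{\s,b}}.
\end{aligned}
\end{equation}
As $\kk>6\dl$, \eqref{low} and \eqref{high} imply \eqref{pot2}.
\end{proof}

\subsection{Nonlinear smoothing}

The next lemma is needed only for part (iv) of the theorem.

\begin{lemma}\label{LEM:smooth}
Let $f\in X^b_\pm$, $u\in X^{\s,b}$, and $\rho\in Z^{s+\frac12}$, with
$\rho=|u|^2$ on $[0,T]\times\R$. Then
\[
\|\PP_\mp(f\,\M_\pm\rho)\|_{X^{s+\al,-b'}_T}
\les\|f\|_{X^b_\pm}\big(\|\rho\|_{Z^{s+\frac12}}+\|u\|_{X^{\s,b}}^2\big).
\]
\end{lemma}

\begin{proof}
Since $\kk-6\dl>\al$, the terms in \eqref{high} already have the required
decay. In the terms of \eqref{low} we may replace $\rho$ by $|u|^2$ and $f$ by
$f_M:=\PP_\mp\wt\PP_Mf$. It thus suffices to show, for $M\geq8$ and
$\|u\|_{X^{\s,b}}=1$, that
\begin{equation}\label{goal}
\|\PP_M(f_M\,\PP_{\leq M/8}\M_\pm(|u|^2))\|_{X^{0,-b'}}
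\les M^{6\dl-\kk}\|f_M\|_{X^{0,b}}.
\end{equation}
With $u^\flat:=\PP_{\leq M/16}u$, $u^\sharp:=u-u^\flat$, and $u_N:=\PP_Nu$, we
have
\[
\PP_{\leq M/8}(|u|^2)
=\PP_{\leq M/8}\big(u^\sharp\cj u+u^\flat\cj{u^\sharp}\big)
+\sum_{N_1,N_2\leq M/16}u_{N_1}\cj{u_{N_2}}.
\]
As $\|u^\sharp\|_{X^{0,b}}\les M^{-\s}$, \eqref{B1} and \eqref{B3} bound the
contribution of the first term by
$\sum_{N\leq M}N^{6\dl}M^{-\s}\|f_M\|_{X^{0,b}}$. This is acceptable because
$\kk<\s$.

For the double sum, let $N=\max(N_1,N_2)$ and fix $\chi\in C^\infty_c(\R)$
equal to $1$ on $[-2,2]$. On $u_{N_1}\cj{u_{N_2}}$, the operator $\M_\pm$ acts
as convolution with the kernel $k$ of the symbol $m_\pm(\xi)\chi(\xi/N)$. By
\eqref{symbol},
\[
\|k\|_{L^1}\les\|\ft k\|_{L^2}^{\frac12}\|\partial_\xi\ft k\|_{L^2}^{\frac12}
\les N.
\]
Test against $g=\PP_Mg$ with $\|g\|_{X^{0,b'}}=1$, and pair each low
frequency with a high one:
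\[
\iint f_M\,\M_\pm(u_{N_1}\cj{u_{N_2}})\,\cj g\,dxdt
=\int k(-a)\iint\big(f_M\,\cj{\Theta_au_{N_2}}\big)
\big(\Theta_au_{N_1}\,\cj g\big)\,dxdt\,da.
\]
Both products in parentheses have frequency $\sim M$. By \eqref{B1} and
\eqref{B2}, the integral is
$\les NM^{-1+6\dl}(N_1N_2)^{-\s}\|f_M\|_{X^{0,b}}$. Finally,
\[
\sum_{N_1,N_2\leq M}\max(N_1,N_2)(N_1N_2)^{-\s}
\les\sum_{N\leq M}N^{1-\kk}\les M^{1-\kk},
\]
which proves \eqref{goal}.
\end{proof}

\section{Local well-posedness}

For $U=(u,q)$ in $\XX_T:=X^b_{+,T}\times X^b_{-,T}$, we study the system
\begin{equation}\label{system}
U=W(u_0)+\Gamma(U),
\end{equation}
where
\begin{align*}
W(u_0)&:=\big(S(t)u_0,\ S(t)\GG(u_0)\big),\\
\Gamma(U)&:=\big(\II[u\,\M_+\RR(u,q)],\ \II[q\,\M_-\RR(u,q)]\big).
\end{align*}
Let $B_R$ be the open ball of radius $R$ about $0$ in $H^s$. By
Lemma~\ref{LEM:exp} and \eqref{linear}, the map $W:H^s\to\XX_T$ is entire, and
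it is bounded on $B_R$ uniformly in $0<T\leq1$.

\begin{proposition}\label{PROP:system}
Let $R>0$, and let $A$ be such that $\|W(u_0)\|_{\XX_T}<A$ for all
$u_0\in B_R$ and $0<T\leq1$. There is $T_A\in(0,1]$ such that the following
hold for $0<T\leq T_A$.

\smallskip\noindent
\textup{(a)} For $u_0\in B_R$, \eqref{system} has exactly one solution
$U=(u,q)$ with $\|U\|_{\XX_T}\leq2A$. The map $u_0\mapsto U$ is Lipschitz and
real-analytic on $B_R$.

\smallskip\noindent
\textup{(b)} This solution satisfies $q=\GG(u)$ on $[0,T]$.
\end{proposition}

\begin{proof}
(a) The operations in Lemmas~\ref{LEM:density} and \ref{LEM:potential} act at
each fixed time, so their bounds pass to the restricted spaces. Together with
\eqref{linear}, they show that $\Gamma$ is entire on $\XX_T$, that
$\Gamma(0)=0$, and that $\Gamma$ has Lipschitz constant at most $C(A)T^\dl$ on
the closed ball of radius $2A$. Choose $T_A$ so that
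$C(A)T_A^\dl\leq\frac12$.

The contraction principle gives a unique solution in that ball. It lies in
the interior and is a $2$-Lipschitz function of $W(u_0)$. Since
$\Id-\Gamma'(U)$ is invertible, the analytic inverse function theorem shows
that the dependence is real-analytic.

\smallskip
(b) By (a) and Lemma~\ref{LEM:exp}, the defect $d(u_0):=q-\GG(u)$ is a
real-analytic map from $B_R$ to $C_TH^\s$. By density, it suffices to prove
$d(u_0)=0$ for $u_0\in B_R\cap H^\infty$. Fix such a $u_0$. The function
$\ld\mapsto d(\ld u_0)$ is real-analytic on an open interval containing
$[0,1]$. Hence it is enough to show that
\begin{equation}\label{flat}
d(\ld u_0)=O(\ld^n)\quad\text{as }\ld\to0,\quad\text{for every }n\geq1.
\end{equation}
The constants in the rest of this proof may depend on $n$ and $u_0$.

Consider the Picard iterates of the original equation with data $\ld u_0$:
\[
p_0:=0,\qquad p_{n+1}:=\ld S(t)u_0+\II\big[p_n\M_+(|p_n|^2)\big].
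\]
We do not need them to converge. Each step loses only finitely many
derivatives, so $p_n$ is a polynomial in $\ld\in\R$ with coefficients in
$C^1([0,T];H^\infty)$ and no constant term. The nonlinearity is cubic, so
induction shows that $p_n-p_{n-1}$ is divisible by $\ld^n$ for $n\geq1$. The
same is then true of
\[
Lp_n-p_n\M_+(|p_n|^2)=p_{n-1}\M_+(|p_{n-1}|^2)-p_n\M_+(|p_n|^2).
\]
By Lemma~\ref{LEM:gauge}, it follows that
$L\GG(p_n)-\GG(p_n)\M_-(|p_n|^2)=O(\ld^n)$ in $C_TH^s$.

Put $U_n:=(p_n,\GG(p_n))$. It has the initial value
$(\ld u_0,\GG(\ld u_0))$, and $\RR(U_n)=|p_n|^2$ by
Lemma~\ref{LEM:identity}. Hence \eqref{linear} gives
\[
U_n=W(\ld u_0)+\Gamma(U_n)+O(\ld^n)\quad\text{in }\XX_T.
\]
Also, $U_n(0)$ is $O(\ld)$ in $H^s$ and $LU_n$ is $O(\ld)$ in $C_TH^s$, so
$\|U_n\|_{\XX_T}\leq2A$ for small $\ld$. If $U$ is the solution from (a) with
data $\ld u_0$, we obtain
\[
\|U-U_n\|_{\XX_T}\leq\tfrac12\|U-U_n\|_{\XX_T}+O(\ld^n).
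\]
Thus $U-U_n=O(\ld^n)$. The pair $U_n$ has zero defect, and $\GG$ is Lipschitz
on bounded subsets of $H^\s$. This proves \eqref{flat}.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:LWP}}

Take $\ta=11\dl$. Let $u_0\in B_R$, for instance with $R=\|u_0\|_{H^s}+1$,
and let $T=T_A$ and $(u,q)$ be given by Proposition~\ref{PROP:system}. By part
(b) and Lemma~\ref{LEM:identity}, $\RR(u,q)=|u|^2=|q|^2$. So \eqref{system}
becomes
\begin{equation}\label{true}
u=S(t)u_0+\II[u\,\M_+(|u|^2)],\qquad q=S(t)\GG(u_0)+\II[q\,\M_-(|u|^2)].
\end{equation}

\medskip\noindent
$\bullet$ \textbf{Parts (i) and (iii).}
The first equation in \eqref{true} holds in $X^{\s,b}_T\subset X^{-3,b}_T$,
which is (i). With $G:=e^{-i\be F[u]}$ we have $u=Gq$, and therefore
\[
u=\PP_-u+\PP_+(G\,\PP_+q)+\PP_+(G\,\PP_-q).
\]
By Lemma~\ref{LEM:exp}, the right side is an entire function of
$(u,q)\in\XX_T$ with values in $C_TH^s$. Hence $u\in C_TH^s$, and
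$u_0\mapsto u$ is Lipschitz and real-analytic from $B_R$ to $C_TH^s$.

\medskip\noindent
$\bullet$ \textbf{Part (ii).}
The regularity in \eqref{vyzw} is immediate from $(u,q)\in\XX_T$, and
continuity in time follows from \eqref{linear}. Since $F[q]=F[u]$, we have
$u=e^{-i\be F[q]}q$ and
\[
y=\Pmh\big[e^{i\be F[q]}(u-w)\big]+\Pmh\big[e^{i\be F[q]}w\big].
\]
The first term is $\Ypos[q]$ and the second is $\Yneg[q,w]+e^{i\be F[q]}w$.
This proves \eqref{ydecomp}. Substituting it into
$u=e^{-i\be F[q]}(v+y+z)$ gives \eqref{udecomp}. The system \eqref{four} is
obtained by projecting \eqref{true}, because
\begin{equation}\label{supports}
\Pph\big[(q-v)\,\PP_-\dx(|q|^2)\big]=0,\qquad
\Pmh\big[(u-w)\,\PP_+\dx(|q|^2)\big]=0.
\end{equation}

\medskip\noindent
$\bullet$ \textbf{Part (iv).}
Extend $(u,q)$ to an element of $X^b_+\times X^b_-$ of norm $\les A$, and let
$\rho$ be the modified density of the extension. Lemma~\ref{LEM:density} gives
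$\|\rho\|_{Z^{s+\frac12}}\leq C(A)$, and $\rho=|u|^2$ on $[0,T]$. Apply
Lemma~\ref{LEM:smooth} with $f=u$ and the upper sign, and with $f=q$ and the
lower sign. Then \eqref{true} and \eqref{linear} bound $w-S(t)w_0$ and
$v-S(t)v_0$ in $X^{s+\al,b}_T\subset C_TH^{s+\al}$.

\medskip\noindent
$\bullet$ \textbf{Uniqueness.}
Now take $\ta=18\dl$. Let $u\in C_TH^s$ be any function satisfying (i) and
(ii), and put $q=\GG(u)$ and $V=\M_+(|u|^2)$. We show that $(u,q)$ lies in
$\XX_{T'}$ and solves \eqref{system} for some $T'>0$.

By (ii), $q\in X^{\s+7\dl,b}_T$ and $\PP_+q\in X^{s,b}_T$. Since $|u|=|q|$,
\eqref{B4} gives $|u|^2\in L^2_TH^{\s+7\dl+\frac12}$. By \eqref{symbol} and
\eqref{prod},
\[
\PP_+V\in Z^{\s+7\dl-\frac12}_T\qquad\text{and}\qquad u\,\PP_-V\in L^2_TH^\s.
\]
In particular, the nonlinearity in (i) is well defined in $X^{-3,-b'}_T$.
Indeed, the series for $w\,\PP_+V$ converges by Lemma~\ref{LEM:potential}. In
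$(u-w)\PP_+V$ both factors have spectrum bounded from below, so the Fourier
transforms of the partial sums are eventually constant at each $\xi$ and are
$O(\jb{\xi}^{\frac32}\|u\|_{L^2}^3)$. That series therefore converges in
$L^2_TH^{-3}$.

For $K\geq0$, let $\Pi_K$ be the projection onto $\{\xi\leq K\}$. As
$w\in X^{s,b}_T$ and $u\in X^{-3,b}_T$, we have $\Pi_Ku\in X^{s,b}_T$. In
particular $\PP_-u\in X^{s,b}_T$. Multiplication by $\PP_+V$ only raises
frequencies, so (i) yields
\[
\Pi_Ku=S(t)\Pi_Ku_0+\Pi_K\II\big[\Pi_Ku\cdot\PP_+V+u\,\PP_-V\big].
\]
By \eqref{linear} and \eqref{pot1}, for $0<T'\leq\min(T,1)$,
\[
\|\Pi_Ku\|_{X^{\s,b}_{T'}}\leq C+C(T')^\dl\|\Pi_Ku\|_{X^{\s,b}_{T'}},
\]
where $C$ depends on $u$ but not on $K$ or $T'$. For small $T'$ we absorb the
last term. Letting $K\to\infty$, weak compactness gives $u\in X^{\s,b}_{T'}$.
Thus $(u,q)\in\XX_{T'}$.

By \eqref{supports}, the first three equations of \eqref{four} add up to the
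second equation of \eqref{true}. With (i) and Lemma~\ref{LEM:identity}, this
shows that $(u,q)$ solves \eqref{system} on $[0,T']$.

Given two such functions with the same data, apply
Proposition~\ref{PROP:system}(a) with $A$ larger than the norms of both pairs.
It shows that they coincide on some interval $[0,T'']$ with $T''>0$.
Properties (i) and (ii) persist when the solutions are restarted at a later
time. By continuity in $H^s$, the two functions therefore coincide on all of
$[0,T]$. \qed

\end{document}
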